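\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{The spun Haefliger knot and a Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roseman and Takase proved that spinning Budney's family of long knots in
$4$-space about the standard torus produces a generator of Haefliger's
group of knotted $3$-spheres in the $6$-sphere. We give a short proof,
which treats $(4k-1)$-spheres in the $6k$-sphere for all $k$ at once.
Budney's family bounds a family of surfaces with two twisted bands. The
direction across the bands defines a map from a Seifert surface of the
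spun knot to $S^{2k}$, and this map pulls the tangent bundle of $S^{2k}$
back to the normal bundle. Haefliger's invariant is therefore half the
self-intersection number of one fibre, and that fibre is homologous to
the sum of two cycles meeting in one point.
\end{abstract}
\maketitle

\section{Introduction}

Spinning, which goes back to Artin \cite{Ar}, assembles a knot from a
family of knots of lower dimension. It is best known in codimension two,
but it also produces the smooth knots of higher codimension discovered by
Haefliger \cite{H1,H2}. The first of these are the $(4k-1)$-spheres in
$S^{6k}$, whose isotopy classes form an infinite cyclic group
$C^{2k+1}_{4k-1}$.

Budney \cite{Bu} obtained a generator of this group from a family $\Phi$
of long knots, parametrized by $S^{2k-1}\times S^{2k-1}$, which resolves
two interlaced double points of a curve in all possible directions.
Roseman and Takase \cite{RT} showed that one also gets a generator by
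spinning $\Phi$ about the standard
$S^{2k-1}\times S^{2k-1}\subseteq S^{4k-1}$. They give the proof for
$k=1$ and observe that it extends to all $k$. They construct a Seifert
surface, determine its homology and intersection form, and find its
normal Euler class by pushing off four tori. The delicate step is to
compare the signs of two intersection points, which they do with an array
of pictures. They then apply a Seifert surface formula for Haefliger's
invariant \cite{BH,GM,T1,T2}.

There are other routes. Sakai \cite[Remark~4.10]{S1} notes that the spun
knot is isotopic to Budney's generator, so the theorem also follows from
Budney's work, which uses Goodwillie's results on concordance embeddings.
Haefliger's invariant can also be computed from the double points of a
projection, by formulas of Sakai \cite{S2} and of Gauniyal and Turchin
\cite{GT}. These formulas are themselves substantial theorems.

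The purpose of this note is to prove the Roseman--Takase theorem directly
from Haefliger's definition of his invariant. From \cite{RT} we borrow
the idea of spinning a disk with two bands to get a Seifert surface $W$.
What we add is a \emph{Gauss map} $g\co W\to S^{2k}$, which records the
direction across the bands. The normal bundle of $W$ is visibly
$g^*TS^{2k}$, and this identity replaces both the analysis of signs and
the Seifert surface formula. We need neither a basis for the homology of
$W$ nor any figure, and the argument is the same for every $k$.

All manifolds and maps are smooth, and homology has rational
coefficients. We fix $k\ge1$ and put
\[
d=2k,\qquad S=S^{d-1}\subseteq\R^d,\qquad M=S\times S.
\]
Thus our knots are $(2d-1)$-spheres in $S^{3d}$. For $k=1$ they are
$3$-spheres in $S^6$, and $M$ is the torus.

\section{Preliminaries}

\subsection{Haefliger's invariant}\label{ss:haefliger}
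Let $\Sigma\subseteq S^{3d}$ be an oriented knotted $(2d-1)$-sphere.
Suppose that $\Sigma$ bounds a compact oriented submanifold
$V\subseteq D^{3d+1}$, meeting $S^{3d}$ transversely along $\Sigma$,
which has signature zero and a framed normal bundle. Since $\partial V$
is a sphere, $H_d(V)\cong H_d(V,\partial V)$ and the intersection form on
this group is non-degenerate. It is symmetric because $d$ is even. For a
$d$-cycle $z$ in the interior of $V$, let $z'$ be its push-off along the
first vector of the framing. Define the \emph{linking class}
$\lambda\in H_d(V)$ by
\[
z\cdot\lambda=\lk(z',V)\qquad\text{for all }z .
\]
The only result from knot theory that we use is the following
(\cite{H1} and \cite[\S5.16]{H2}; for $k=1$ see also the account in
\cite[\S8.1]{Mo}).

\begin{thm}[Haefliger]\label{thm:haefliger}
Every knot $\Sigma$ bounds such a $V$. The number
$\Omega(\Sigma)=\frac12\,\lambda\cdot\lambda$ is independent of $V$ and
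of its framing, and defines an isomorphism
$\Omega\co C^{2k+1}_{4k-1}\to\Z$.
\end{thm}

An isometry of $S^{3d}$ extends over the ball, so it changes $\Omega$ at
most by a sign.

\subsection{Budney's resolution map}\label{ss:budney}
Call a map $\R\to\R^{d+2}$ \emph{long} if it equals $t\mapsto(t,0)$ for
$|t|\ge1$, and let $\K$ be the space of long embeddings. Let $f$ be a
long immersion whose only self-intersections are two double points
\begin{equation}\label{eq:double}
f(t_1)=f(t_3),\quad f(t_2)=f(t_4),\qquad -1<t_1<t_2<t_3<t_4<1,
\end{equation}
at each of which the two tangent lines are distinct. (In \cite{Bu,RT} the
curve $f$ lies in $\R^3$.) The orthogonal complement of the two tangent
lines at $f(t_i)$, $i=1,2$, has dimension $d$. Identify it isometrically
with $\R^d$. The \emph{resolution map} $\Phi\co M\to\K$ is
\[
\Phi(\theta,\psi)(t)=f(t)+\rho_1(t)\,\theta+\rho_2(t)\,\psi ,
\]
where $\rho_i$ is a small bump function supported near $t_i$ and positive
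at $t_i$.

It is well known that the choices do not matter: \emph{up to homotopy and
isometries of the two factors of $M$, there is only one resolution map.}
Indeed, after a reparametrization two such immersions have the same
$t_1,\dots,t_4$. The long maps satisfying \eqref{eq:double} form an
affine space. In it, a zero of the derivative, a further
self-intersection, and a tangency at a double point all occur in
codimension at least $d\ge2$. A generic path between the two immersions
therefore avoids them. Carrying the identifications with $\R^d$ along the
path, and using uniformly small bump functions, gives the homotopy.

\subsection{Spinning about $M$}\label{ss:spin}
We write out Roseman's construction \cite{Ro} in the case at hand. Regard
$S^{3d}$ as the unit sphere of $\R^d\times\R^d\times\R^{d+1}$, and denote
the last component by $v=(v_0,\dots,v_d)$. The standard knot is
$S^{2d-1}=\{v=0\}$. The map
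\[
(\theta,\psi;\,x,v)\longmapsto
\frac{(2^x\theta,\,2^{-x}\psi,\,v)}{|(2^x\theta,\,2^{-x}\psi,\,v)|},
\qquad (x,v)\in\R\times\R^{d+1}=\R^{d+2},
\]
identifies $M\times\R^{d+2}$ with the standard open tubular neighborhood
of $M\subseteq S^{2d-1}\subseteq S^{3d}$. The standard knot meets each
fibre in the $x$-axis. Given $\Psi\co M\to\K$, the \emph{spun knot}
$\Sigma_\Psi$ is obtained by replacing the $x$-axis in the fibre over
each $\tau\in M$ with the long knot $\Psi(\tau)$.

Homotopic maps give isotopic knots. Composing $\Psi$ with isometries of
the factors of $M$ moves $\Sigma_\Psi$ by an isometry of $S^{3d}$.

\section{The main theorem}

The case $k=1$ of the following statement is \cite[Theorem~3.1]{RT}, and
the general case is the last remark of that paper.

\begin{thm}[Roseman--Takase]\label{thm:main}
For every $k\ge1$ and every resolution map $\Phi$, we have
$\Omega(\Sigma_\Phi)=\pm1$. Hence any embedding
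$J\co S^{4k-1}\hookrightarrow S^{6k}$ with image $\Sigma_\Phi$ represents
a generator of $C^{2k+1}_{4k-1}\cong\Z$.
\end{thm}

By \S\S\ref{ss:haefliger}--\ref{ss:spin}, it is enough to show that
$\Omega(\Sigma_\Psi)=\pm1$ for a single map $\Psi$ homotopic to a
resolution map.

\section{A Gauss map and the proof}

\subsection{Two twisted bands}\label{ss:bands}
In the fibre $\R^{d+2}$, let $\R^3=\{v_2=\dots=v_d=0\}$, and let
$H\subseteq\R^3$ be the half-plane $\{v_0\le0,\ v_1=0\}$. Attach two
disjoint bands $A,B\subseteq\R^3$ to the edge of $H$, with feet in the
order $A,B,A,B$, so as to obtain an oriented surface $F\subseteq\R^3$.
Then $\partial F$ is a long knot, which runs along the edges of the bands
in the order $A,B,A,B$. The cores of $A$ and $B$ close up in $H$ to loops
$\alpha$ and $\beta$ which cross exactly once.

We arrange that each band has a flat stretch, contained in a box
\[
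Q=\{(s,w)\in[0,2]\times\R^{d+1}:|w|\le2\},\qquad
Q\cap F=\{(s,re_0):|r|\le1\}.
\]
The two boxes are disjoint, $(s,w)$ are Euclidean coordinates up to
scale, and $e_0,\dots,e_d$ is the standard basis of $w$-space. We choose
the coordinates so that $\partial F$ traverses the edge $r=1$ first,
$e_1$ is the positive normal of $F$ in $\R^3$, and $e_2,\dots,e_d$ point
along the axes of $v_2,\dots,v_d$. Let $S^d$ be the unit sphere of
$w$-space, and identify $S$ with its equator $S^d\cap e_0^\perp$.

Take a non-decreasing function $\varphi\co[0,2]\to[0,2\pi]$ which equals
$0,\pi,2\pi$ near $0,1,2$ respectively, with $\varphi(\frac12)=\frac\pi2$
and $\varphi'(\frac12)>0$. Define $u\co[0,2]\times S\to S^d$ by
\[
u(s,\theta)=
\begin{cases}
\cos\varphi(s)\,e_0+\sin\varphi(s)\,\theta, & 0\le s\le1,\\
\cos\varphi(s)\,e_0+\sin\varphi(s)\,e_1, & 1\le s\le2.
\end{cases}
\]
So $u$ goes from $e_0$ to $-e_0$ along the meridian through $\theta$, and
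returns along the meridian through $-e_1$. Note that
\begin{equation}\label{eq:regular}
e_1\text{ is a regular value of }u,\quad\text{and}\quad
u^{-1}(e_1)=\{(\tfrac12,e_1)\}.
\end{equation}

Let $F_{\theta,\psi}$ be the surface obtained from $F$ by replacing the
flat stretches of $A$ and $B$ with the twisted bands
\[
\{(s,r\,u(s,\theta)):|r|\le1\}\qquad\text{and}\qquad
\{(s,r\,u(s,\psi)):|r|\le1\}.
\]
The parameters $(s,r)$ identify $F_{\theta,\psi}$ with $F$. Define
$\Psi\co M\to\K$ by $\Psi(\theta,\psi)=\partial F_{\theta,\psi}$.

Over $0\le s\le1$, the edges of the twisted band $A$ are
$w=\pm(\cos\varphi\,e_0+\sin\varphi\,\theta)$. Deform them through the
pairs of arcs
\[
w=\cos\varphi\,e_0+\sin\varphi\,\theta,\qquad
w=-\cos\varphi\,e_0-(1-t)\sin\varphi\,\theta\qquad(0\le t\le1).
\]
The two arcs stay disjoint, since $\cos\varphi$ and $\sin\varphi$ have no
common zero. At $t=1$ we see the plane crossing $w=\pm\cos\varphi\,e_0$,
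with its first strand pushed in the direction $\theta$ by the bump
function $\sin\varphi$. This bump function may be shrunk at will, as long
as it stays positive at $s=\frac12$. Do the same for $B$. Everything else
is independent of $(\theta,\psi)$, and the two crossings are visited in
the order $A,B,A,B$. This proves:

\begin{prop}\label{prop:model}
The map $\Psi$ is homotopic to a resolution map.
\end{prop}

\subsection{The Seifert surface and its normal bundle}\label{ss:normal}
The standard knot bounds the $2d$-disk
$\{v_0\le0,\ v_1=\dots=v_d=0\}\subseteq S^{3d}$, which meets each fibre
of $M\times\R^{d+2}$ in $H$. Replacing $H$ with $F_\tau$ over each
$\tau\in M$ gives a compact connected oriented manifold $W$ with
$\partial W=\Sigma_\Psi$. Replacing $H$ with the untwisted surface $F$
instead gives a diffeomorphic manifold $W_0$. A reflection of the first
factor $\R^d$ maps $W_0$ to itself and reverses its orientation, so $W$
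has signature zero.

Define the \emph{Gauss map} $g\co W\to S^d$ to be $u(s,\theta)$ in the
boxes of $A$, $u(s,\psi)$ in the boxes of $B$, and $e_0$ elsewhere.

In the boxes, $W$ is swept out by the segments $[-g,g]$ of $w$-space as
$(\theta,\psi,s)$ varies. Its normal space is therefore
$g^\perp=T_gS^d$. Outside the boxes, $W$ coincides with $W_0$, which is an
oriented hypersurface of the sphere $\{v_2=\dots=v_d=0\}$. The positive
normal of this hypersurface and the directions $v_2,\dots,v_d$ frame
$W_0$, and so identify its normal spaces with
$\langle e_1,\dots,e_d\rangle=T_{e_0}S^d$. The two identifications agree
near the ends of the boxes, where $g=e_0$. We have shown:

\begin{prop}\label{prop:normal}
The manifold $W$ has signature zero and normal bundle $g^*TS^d$.
\end{prop}

\subsection{The linking class}\label{ss:linking}
Choose $h\co W\to[0,\frac12]$ vanishing exactly on $\partial W$, with
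$dh\neq0$ there. Push $W$ into the ball, and let $C$ be the trace of the
push:
\[
V=\{(1-h(p))\,p:p\in W\},\qquad
C=\{tp:p\in W,\ 1-h(p)\le t\le1\}.
\]
Modulo $S^{3d}$, the chain $C$ has boundary $V$, so linking numbers with
$V$ are intersection numbers with $C$. We identify $V$ with $W$.

The normal bundle of $V$ is the sum of that of $W$ and the radial line.
By Proposition~\ref{prop:normal}, it is
\[
g^*(TS^d\oplus\R)=V\times\R^{d+1},
\]
where the outward radial vector at $p$ corresponds to $g(p)$. Thus, in a
tubular neighborhood of the interior of $V$, the chain $C$ consists of the
rays $\{p\}\times\R_{\ge0}\,g(p)$.

Frame $V$ by the constant vectors $e_1,\dots,e_d,e_0$. The push-off of
$V$ along $e_1$ meets $C$ exactly over
\[
Z=g^{-1}(e_1).
\]
By \eqref{eq:regular} this intersection is transverse, and $Z$ is a
$d$-manifold with boundary in $\partial W$, cooriented by $g$. Hence
$\lk(z',V)=z'\cdot C=\pm\,z\cdot Z$ for every $d$-cycle $z$ in the
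interior of $V$, with a sign independent of $z$. In other words,
$\lambda=\pm[Z]$ in $H_d(W,\partial W)\cong H_d(W)$.
Theorem~\ref{thm:haefliger} now gives:

\begin{prop}\label{prop:linking}
$\Omega(\Sigma_\Psi)=\frac12\,[Z]\cdot[Z]$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
Identify the part of $W$ lying in $M\times\R^{d+2}$ with
$S\times S\times F$. Let $a,b\subseteq F$ be the arcs $\{s=\frac12\}$
across the bands $A$ and $B$. By \eqref{eq:regular},
\[
Z=(\{e_1\}\times S\times a)\ \cup\ (S\times\{e_1\}\times b).
\]
The part of $\partial F$ between the ends of $a$ passes once along $B$,
and closes $a$ up to a loop homologous to $\pm\beta$. Likewise $b$ closes
up to $\pm\alpha$. Since $M\times\partial F\subseteq\partial W$, it
follows that $[Z]=[X]+[Y]$, where
\[
X=\{e_1\}\times S\times\beta,\qquad Y=S\times\{e_1\}\times\alpha
\]
are suitably oriented. Moving the point $e_1$ in $S$ displaces each of
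$X$ and $Y$ from itself, so $X\cdot X=Y\cdot Y=0$. Moreover, $X$ and $Y$
meet transversely in the single point
$\{e_1\}\times\{e_1\}\times(\alpha\cap\beta)$. By
Proposition~\ref{prop:linking},
\[
\Omega(\Sigma_\Psi)=\tfrac12\,(X+Y)\cdot(X+Y)=X\cdot Y=\pm1 .
\]
In view of Proposition~\ref{prop:model}, this proves the theorem.\qed

\section{Remarks}

The same computation gives the other statement in \cite[\S5]{RT}, on
changing the speed of the resolutions.

\begin{remark}
Let $\mu_1,\mu_2\co S\to S$ have degrees $m$ and $n$. After a homotopy,
$e_1$ is a regular value of both. Twist the bands by
$u(s,\mu_1(\theta))$ and $u(s,\mu_2(\psi))$. Then \S\ref{ss:normal} and
\S\ref{ss:linking} apply unchanged, and $[Z]=m[X]+n[Y]$. Therefore
\[
\Omega(\Sigma_{\Phi\circ(\mu_1\times\mu_2)})=mn\,\Omega(\Sigma_\Phi).
\]
\end{remark}

Finally, we compare our calculation with the earlier ones.

\begin{remark}
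Since $\chi(S^d)=2$, Proposition~\ref{prop:normal} shows that the normal
Euler class $e$ of $W$ is dual to $\pm(2[X]+2[Y])$. This explains the two
coefficients $\pm2$ which are found in \cite[\S4.3]{RT} by counting
intersection points. For $k=1$, the formula
$\Omega=-\frac18(\sigma(W)-e\smile e)$ used there returns our value
$X\cdot Y$. An Euler class of the same shape appears in Takase's
description of the generator as the boundary of a punctured
$S^{2k}\times S^{2k}$ (\cite[Corollary~6.2]{T1}, with the sign corrected
in \cite{T2}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} E.~Artin,
\emph{Zur Isotopie zweidimensionaler Fl\"achen im $R_4$},
Abh. Math. Sem. Univ. Hamburg \textbf{4} (1926), 174--177.

\bibitem{BH} J.~Bo\'echat and A.~Haefliger,
\emph{Plongements diff\'erentiables des vari\'et\'es orient\'ees de
dimension $4$ dans $\R^7$},
Essays on Topology and Related Topics, Springer, 1970, 156--166.

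\bibitem{Bu} R.~Budney,
\emph{A family of embedding spaces},
Geom. Topol. Monogr. \textbf{13} (2008), 41--83; arXiv:math/0605069.

\bibitem{GT} N.~Gauniyal and V.~Turchin,
\emph{Goussarov--Polyak--Viro type formulas for $(4k-1)$-dimensional
knots and links in $\R^{6k}$}, arXiv:2511.14668.

\bibitem{GM} L.~Guillou and A.~Marin (eds.),
\emph{\`A la recherche de la topologie perdue},
Progr. Math. \textbf{62}, Birkh\"auser, 1986.

\bibitem{H1} A.~Haefliger,
\emph{Knotted $(4k-1)$-spheres in $6k$-space},
Ann. of Math. (2) \textbf{75} (1962), 452--466.

\bibitem{H2} A.~Haefliger,
\emph{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$},
Ann. of Math. (2) \textbf{83} (1966), 402--436.

\bibitem{Mo} T.~Moriyama,
\emph{An invariant of embeddings of $3$-manifolds in $6$-manifolds and
Milnor's triple linking number},
J. Math. Sci. Univ. Tokyo \textbf{18} (2011), 193--237; arXiv:0806.3733.

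\bibitem{Ro} D.~Roseman,
\emph{Spinning knots about submanifolds; spinning knots about projections
of knots}, Topology Appl. \textbf{31} (1989), 225--241.

\bibitem{RT} D.~Roseman and M.~Takase,
\emph{High-codimensional knots spun about manifolds},
Algebr. Geom. Topol. \textbf{7} (2007), 359--377; arXiv:math/0609055.

\bibitem{S1} K.~Sakai,
\emph{Configuration space integrals for embedding spaces and the
Haefliger invariant},
J. Knot Theory Ramifications \textbf{19} (2010), 1597--1644;
arXiv:0811.3726.

\bibitem{S2} K.~Sakai,
\emph{Lin--Wang type formula for the Haefliger invariant},
Homology Homotopy Appl. \textbf{17} (2015), 317--341; arXiv:1405.1947.

\bibitem{T1} M.~Takase,
\emph{A geometric formula for Haefliger knots},
Topology \textbf{43} (2004), 1425--1447.

\bibitem{T2} M.~Takase,
\emph{The Hopf invariant of a Haefliger knot},
Math. Z. \textbf{256} (2007), 35--44; arXiv:math/0506356.

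\end{thebibliography}

\end{document}
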